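\documentclass{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}

\title{\bf Strongly Embedded Subgroups in Odd Type\\ without the $K^*$-Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{con}{Conjecture}
\newcommand{\zs}{^{\circ}}
\newcommand{\fmr}{finite Morley rank}
\newcommand{\rk}{\mathop{\rm rk}\nolimits}
\newcommand{\proof}{{\it Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\vspace{1ex}}
\newcommand{\step}[2]{\vspace{1ex}\noindent $(#1)$ {\it #2}\vspace{1ex}}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a strongly embedded subgroup of a connected group $G$ of \fmr\ and odd type. We show that $G$ has Pr\"ufer 2-rank 1 if it has no simple section of degenerate type and satisfies a condition on fields which is weaker than the absence of bad fields. Simple sections with involutions are not assumed to be algebraic. For arbitrary $G$ we show that a prime $p$ can divide $|M/M\zs|$ only if $M$ involves a simple group which has elements of order $p$, has no divisible torsion and is not minimal simple. This yields strong embedding and generation theorems for $L^*$-groups, with no restriction on the action of 2-tori on degenerate sections.
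\end{abstract}

\section{Introduction}

According to the Cherlin-Zil'ber conjecture, the infinite simple groups of \fmr\ are algebraic groups over algebraically closed fields. We are concerned with groups of {\it odd type}, in which the connected component of a Sylow 2-subgroup is a nontrivial {\it 2-torus}, that is, a divisible abelian 2-group. Its Pr\"ufer rank is denoted by $pr(G)$. A group has {\it degenerate type}\/ if its Sylow 2-subgroups are finite.

Throughout, groups have \fmr, and simple groups are infinite. Subgroups and sections are definable, with the exception of 2-tori and locally finite $p$-subgroups. We write $I(H)$ for the set of involutions of $H$, and call $H$ a {\it $2^\bot$-group}\/ if this set is empty. A simple group is {\it minimal simple}\/ if its proper connected subgroups are solvable. In a {\it $K^*$-group}\/ all proper simple sections are algebraic, while in an {\it $L^*$-group}\/ they may also have degenerate type.

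A proper subgroup $M$ of $G$ is {\it strongly embedded}\/ if $I(M)\neq\emptyset$ and $M\cap M^g$ is a $2^\bot$-group for all $g\in G\setminus M$. An example of odd type is the subgroup $K^\times$ of $K^+\rtimes K^\times$, for an algebraically closed field $K$ of characteristic not 2. The analogue of Bender's theorem \cite{bender} would be the following.

\begin{con}\label{conj}
A connected group of odd type with a strongly embedded subgroup has Pr\"ufer 2-rank $1$.
\end{con}

Altseimer \cite{alt} proved that $M\zs$ is solvable when $G$ is a simple $K^*$-group with $pr(G)\geq2$ which interprets no {\it bad field}, that is, no field with a proper infinite definable multiplicative subgroup. Borovik, Burdges and Nesin \cite{BBN} and Burdges and Cherlin \cite{BCgen} removed the hypothesis on fields and reduced the $K^*$-case to minimal simple groups. For these, Conjecture \ref{conj} was proved by Burdges, Cherlin and Jaligot \cite{BCJ}; see also \cite{ABF}. Beyond $K^*$-groups one has the following.

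\begin{fact}[\cite{BCgen}]\label{known}
Let $G$ be a simple $L^*$-group of odd type with a strongly embedded subgroup $M$. Then either all simple sections of $M$ have degenerate type, or $M\zs$ has a normal $2^\bot$-subgroup with quotient ${\rm SL}_2$.
\end{fact}

It is also shown in \cite{BCgen} that a simple $L^*$-counterexample of 2-rank at least 3 contains a nontrivial unipotent $q$-subgroup, for some $q$ not exceeding the least prime divisor of $|M/M\zs|$. Strong embedding is the alternative left over in the classification of $L^*$-groups of high Pr\"ufer rank with restricted 2-toral actions \cite{BCL}. We refer to \cite{survey} for a survey.

Our first theorem has no inductive hypothesis on sections with involutions.

\begin{theorem}\label{main}
Let $G$ be a connected group of odd type with a strongly embedded subgroup. Assume that
\begin{itemize}
\item[(1)] $G$ has no simple section of degenerate type, and
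\item[(2)] if $K$ and $L$ are infinite fields interpretable in $G$, then $L^+$ is not definably isomorphic to a section of $K^\times$.
\end{itemize}
Then $pr(G)=1$, and $G$ contains no four-group.
\end{theorem}

Condition (1) takes the place of the Odd Order Theorem in Bender's proof. Condition (2) holds if $G$ interprets no bad field. By \cite{wagner} it is automatic when $K$ has positive characteristic, whether or not $K$ is bad.

Theorem \ref{main} rests on a result which holds for all connected groups of odd type. Call a simple group {\it $p$-exceptional}\/ if it contains an element of order $p$, has no divisible torsion (no nontrivial divisible abelian torsion subgroup), and is not minimal simple. A $p$-exceptional section of a group of odd type has degenerate type, contains a nontrivial unipotent $p$-subgroup, and properly involves a second simple group of degenerate type.

\begin{theorem}\label{index}
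Let $G$ be a connected group of odd type with a strongly embedded subgroup $M$, and let $\overline M=M/C_M(I(M))$. If a prime $p$ divides $|M/M\zs|$, then $\overline M$ has a $p$-exceptional section.
\end{theorem}

\begin{corollary}\label{lstar}
Let $G$ be a simple $L^*$-group of odd type with a strongly embedded subgroup $M$, and let $n=pr(G)$. Then $\overline M$ has a $p$-exceptional section for every prime $p$ dividing $2^n-1$. In particular $n=1$ if the simple sections of $M$ of degenerate type are minimal simple.
\end{corollary}

\proof If $n\geq2$, the first alternative of Fact \ref{known} holds. Then $|M/M\zs|=2^n-1$ by Proposition \ref{order} below, and Theorem \ref{index} applies. \qed

Here 2-tori may act in any way on the degenerate sections, and the involutions of $M$ may generate a non-solvable group. We do not prove Conjecture \ref{conj} in full. Remark \ref{left} describes what remains.

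We argue with the action of $G$ on the cosets of $M$. Elements of a two-point stabiliser which are inverted by an involution, and $p$-subgroups which are maximal subject to having many fixed points, are tools taken from Bender's work. Our count of pairs of fixed points has its ancestor in the two disjoint generic sets of \cite[\S4]{BCJ}. Other borrowings are indicated where they occur.

\section{Strongly embedded subgroups}

We use the basic theory of \cite{BN} freely, and write $d(X)$ for the definable hull of $X$. In particular:
\begin{itemize}
\item $d(x)$ is the product of a divisible group and a finite cyclic group, and a $p$-element $xN$ of a quotient has a representative in $d(x)$ which is a $p$-element.
\item A $2^\bot$-group $D$ is uniquely 2-divisible. If an involution $w$ normalises $D$, then the involutions of $wD$ are conjugate under $D$, and $D=C_D(w)D^-$, where $D^-$ is the set of elements of $D$ inverted by $w$.
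\item Chains of intersections of conjugates of a given subgroup have bounded length \cite[Ch.~1]{poizat}. The finite sets in a definable family have bounded size.
\end{itemize}
Sections of groups of odd type have odd or degenerate type \cite{PW}.

A {\it decent torus}\/ is the definable hull of a divisible abelian torsion group. A {\it pseudo-torus}\/ is a divisible abelian group with no quotient definably isomorphic to the additive group of an interpretable field. Decent tori are pseudo-tori. Generic elements are taken in a saturated elementary extension.

\begin{fact}\label{tori}
Let $H$ be a group of odd or degenerate type.
\begin{itemize}
\item[(i)] {\rm\cite{good,BN}} The maximal 2-tori of $H$ are conjugate, and $N_H(T)/C_H(T)$ is finite for any 2-torus $T$.
\item[(ii)] {\rm\cite{frecon}} The maximal pseudo-tori of $H$ are conjugate, and their images in a quotient of $H$ are maximal pseudo-tori.
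\item[(iii)] {\rm\cite{good,BCtor}} If $H$ is connected and $g\in H$ is generic, there is a maximal decent torus $T$ with $T\leq d(g)$ and $g\in C_H(T)\zs$.
\item[(iv)] {\rm\cite{BBC,BCtor}} If $H$ is connected, each of its involutions lies in a 2-torus.
\item[(v)] {\rm\cite{BBC}} If $H$ is a connected $2^\bot$-group on which a four-group $V$ acts definably, then $H=\langle C_H(i)\zs\mid i\in I(V)\rangle$.
\end{itemize}
\end{fact}

By (ii), every maximal pseudo-torus contains a maximal 2-torus.

For the rest of this section $G$ is connected of odd type and $M$ is strongly embedded in $G$. Let $\Omega$ be the set of right cosets of $M$. For distinct $u,v\in\Omega$ let $M_u$ be the stabiliser of $u$, and put
\[I_u=I(M_u),\qquad D_{uv}=M_u\cap M_v,\qquad W=M/M\zs.\]
Each $D_{uv}$ is a $2^\bot$-group. As all involutions of $G$ are conjugate \cite[10.19]{BN}, each of them fixes exactly one point. Thus $C_G(i)\leq M_u$ for $i\in I_u$, and $I_u\subseteq M_u\zs$ by Fact \ref{tori}(iv).

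The next lemma is essentially known; for (ii) compare \cite{BBC,DJ}.

\begin{lemma}\label{basic}
Let $u\neq v$ and $i\in I_u$.
\begin{itemize}
\item[(i)] For $j\in I_v$ there is exactly one involution $w$ with $i^w=j$. It lies in $d(i,j)$ and interchanges $u$ and $v$.
\item[(ii)] $C_G(i)$ is connected, and any four-group of $G$ lies in a 2-torus.
\item[(iii)] If an involution $w$ interchanges $u$ and $v$, then $M_u=C_G(i)D_{uv}^-$. Hence $D_{uv}$ is transitive on $I_u$, and $W$ has odd order and permutes the $M\zs$-classes of involutions of $M$ regularly.
\item[(iv)] If $c\in M_u$ and $d(ii^c)$ is a $2^\bot$-group, then $c\in M_u\zs$.
\end{itemize}
\end{lemma}

\proof (i) An involution of $d(ij)$ would commute with $i$ and $j$, and so lie in $D_{uv}$. Hence $ij$ has a unique square root $s$ in $d(ij)$, and $w=is$ is an involution with $i^w=j$. Any involution $w'$ with $i^{w'}=j$ inverts $s$, so that $w^{w'}=js^{-1}=w$. Then $ww'$ is an element of $D_{uv}$ of order at most 2, and $w'=w$.

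(ii) By (i), multiplication is a definable bijection from $C_G(i)\times(I(G)\setminus I_u)$ onto $G\setminus M_u$. The latter set has Morley degree 1, so $C_G(i)$ is connected. By Fact \ref{tori}, any involution of $C_G(i)$ lies in a maximal 2-torus of $C_G(i)$, and the central involution $i$ lies in all of them.

(iii) Given $m\in M_u$, let $w'$ be the involution conjugating $i^w$ to $i^m$. Then $ww'\in D_{uv}^-$ and $m\in C_G(i)ww'$. The other claims follow since $C_G(i)\leq M_u\zs$.

(iv) The square root of $ii^c$ in $d(ii^c)\leq M_u\zs$ conjugates $i$ to $i^c$. Now use (ii). \qed

For $u=Mx$ and $g\in M_u$, let $\tau_u(g)$ be the conjugacy class in $W$ of the image of $xgx^{-1}$. This does not depend on the choice of $x$, and $\tau_{uh}(g^h)=\tau_u(g)$ for all $h\in G$. Consequently, if $k\in D_{uv}$ is inverted by an involution which interchanges $u$ and $v$, then
\[(*)\qquad \tau_v(k)=\tau_u(k)^{-1}.\]
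Since $|W|$ is odd, no nontrivial class of $W$ is equal to its inverse.

\begin{lemma}\label{descent}
Let $(G_1,M_1)$ be one of the following pairs:
\begin{itemize}
\item[(i)] $(L,L\cap M_u)$, where $L$ is a connected subgroup which does not fix $u$, and which contains either $I_u$ or a maximal 2-torus of $M_u$;
\item[(ii)] $(G/K,M/K)$, where $K$ is the kernel of the action on $\Omega$.
\end{itemize}
Then $G_1$ has odd type, $M_1$ is strongly embedded in $G_1$, $|W|$ divides $|M_1/M_1\zs|$, and $\overline{M_1}$ is a section of $\overline M$. If $pr(G)\geq2$, then $pr(G_1)\geq2$.
\end{lemma}

\proof The assertions on the type of $G_1$, on strong embedding and on $\overline{M_1}$ are immediate; in (ii) note that $K$ is a $2^\bot$-group and that involutions lift. If $pr(G)\geq 2$, then $G_1$ contains a four-group, and Lemma \ref{basic}(ii) applies to $G_1$.

In case (i), $I(M_1)$ meets every $M_u\zs$-class in $I_u$ by Fact \ref{tori}, and $M_1$ is transitive on $I(M_1)$. So $M_1$ covers $M_u/M_u\zs$ by Lemma \ref{basic}(iii). In case (ii), $K\leq M\zs$ by Lemma \ref{basic}(iv). \qed

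We call $(G,M)$ {\it reduced}\/ if $G$ is faithful on $\Omega$ and no proper subgroup $L$ is as in Lemma \ref{descent}(i). A counterexample of minimal rank to either of our theorems may be taken to be reduced.

\begin{fact}[Bender \cite{bender}]\label{finite}
Let $X$ be a transitive permutation group on a finite set $\Lambda$. Assume that $X$ contains a four-group and that each involution fixes exactly one point. Then $X$ has a normal subgroup ${\rm PSL}_2(q)$, ${\rm Sz}(q)$ or ${\rm PSU}_3(q)$, with $q$ even, in its usual doubly transitive action. In particular the stabiliser of $u\in\Lambda$ has a normal 2-subgroup which is regular on $\Lambda\setminus\{u\}$.
\end{fact}

\begin{proposition}\label{reduced}
Let $(G,M)$ be reduced and let $u\neq v$.
\begin{itemize}
\item[(i)] $D_{uv}$ contains no nontrivial pseudo-torus, and so has no divisible torsion.
\item[(ii)] If $\tau_u(g)=\tau_v(g)\neq1$ for some $g\in D_{uv}$, then $C_G(I_u\cup I_v)=1$.
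\end{itemize}
\end{proposition}

\proof Write $D=D_{uv}$.

(i) Let $R\neq1$ be a maximal pseudo-torus of $D$. By the Frattini argument, some $x\in N_G(R)$ interchanges $u$ and $v$. A maximal pseudo-torus of $M_u$ containing $R$ contains a maximal 2-torus $T$ of $M_u$. Thus $N_G(R)\zs$ contains $T$ and $T^x$, and does not fix $u$. It is a proper subgroup since $G$ is faithful, a contradiction.

(ii) Suppose that $E=C_G(I_u\cup I_v)\neq1$. As $E\leq D$, the group $N=N_G(E)$ is proper. It contains $D$, $I_u$ and $I_v$, and all its involutions are conjugate in $N$ by Lemma \ref{basic}(i). If one of them lay in $N\zs$, then $N\zs$ would contain $I_u\cup I_v$, which is impossible in a reduced pair. So $N\zs$ is a $2^\bot$-group.

Since $W\neq1$, a maximal 2-torus of $M_u$ contains more than one involution. Hence $N\cap M_u$ contains a four-group, and $N\zs\leq M_u$ by Fact \ref{tori}(v). The orbit $\Lambda=uN$ is therefore finite. It contains the fixed point of each involution of $N$, and in particular it contains $v$. The kernel $N_0$ of $N$ on $\Lambda$ thus lies in $D$, and Fact \ref{finite} applies to $N/N_0$. Let $Q$ be the 2-subgroup it provides at $u$.

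Take an involution $w\in N$ interchanging $u$ and $v$, with fixed point $z$. Any $c\in C_D(w)$ fixes $u$, $v$ and $z$. It therefore centralises the unique element of $Q$ which takes $v$ to $z$, and hence an involution of $Q$. This means that $ii^c\in N_0$ for some $i\in I_u$. By Lemma \ref{basic}(iv) we get $c\in M_u\zs$, and then $c=c^w\in M_v\zs$ as well. Now $D=C_D(w)D^-$ and $(*)$ give $\tau_v(g)=\tau_u(g)^{-1}$ for all $g\in D$, contrary to the hypothesis. \qed

\begin{proposition}\label{order}
If all simple sections of $\overline M$ have degenerate type, then $|W|=2^{pr(G)}-1$.
\end{proposition}

\proof Let $T$ be a maximal 2-torus of $M$. Every $M\zs$-class of involutions meets $T$. By Lemma \ref{basic}(iii) it suffices to show that distinct involutions of $T$ are not conjugate in $M\zs$. If $C_M(I(M))$ contains an involution, it contains all of them. Then $I(M)$ is finite and is centralised by $M\zs$.

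Otherwise all simple sections of $M$ have degenerate type. Take a maximal chain of connected normal subgroups of $M\zs$. Each factor is either abelian, or is modulo a finite centre a product of simple $2^\bot$-groups. So it has finitely many elements of each order $2^k$, and $M\zs$ centralises these. Hence every element of $N_{M\zs}(T)$ induces a unipotent automorphism of $T$. This automorphism has finite order and the endomorphism ring of $T$ is torsion-free, so it is trivial. Finally, two involutions of $T$ which are conjugate in $M\zs$ are conjugate in $N_{M\zs}(T)$, by the conjugacy of the maximal 2-tori in their centralisers. \qed

\section{Groups without divisible torsion}

Fix a prime $p$. A {\it Sylow $p$-subgroup}\/ is a maximal locally finite $p$-subgroup. A group is {\it $p$-unipotent}\/ if it is a connected solvable $p$-group of bounded exponent. A solvable group $B$ has a unique maximal $p$-unipotent subgroup $U_p(B)$.

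If $H$ has no divisible torsion, its $p$-elements have bounded order for every $p$ \cite[\S2]{BBC}, so the sections of $H$ have no divisible torsion either. Each $x\in H$ factors uniquely in $d(x)$ as $x_px'$, where $x_p$ is a $p$-element and $d(x')$ has no $p$-torsion. The map $x\mapsto x_p$ is definable \cite[\S2]{BBC} and is multiplicative on commuting elements. We call $x$ {\it $p$-singular}\/ if $x_p\neq1$.

\begin{fact}\label{ptors}
Let $H$ have no divisible torsion.
\begin{itemize}
\item[(i)] {\rm\cite[\S6.4]{BN}} The definable hull of a locally finite $p$-subgroup of $H$ is a nilpotent $p$-group.
\item[(ii)] {\rm\cite[Theorem 4]{BBC}} If $H$ is connected and $x\neq 1$ is a $p$-element, then $C_H(x)$ contains a nontrivial $p$-unipotent subgroup.
\item[(iii)] The Sylow $p$-subgroups of $H$ are conjugate if $H$ is solvable {\rm\cite[9.35]{BN}} or has no nontrivial $p$-unipotent subgroup {\rm\cite[Theorem 4]{BCtor}}.
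\end{itemize}
\end{fact}

\begin{lemma}\label{normal}
Let $H$ be connected without divisible torsion. Suppose that a maximal $p$-unipotent subgroup $U$ is nontrivial and normal. Then all $p$-elements of $H$ lie in $U$, and the $p$-singular elements are generic in $H$.
\end{lemma}

\proof By Fact \ref{ptors}(ii), $H/U$ has no $p$-torsion. Let $A=\Omega_1(Z(U))\zs$, which is infinite. Suppose that $H/C_H(A)\neq1$, and take a nontrivial connected abelian subgroup $R$ of this quotient. Consider a maximal chain of connected $R$-invariant subgroups of $A$.

If $R$ acted nontrivially on a factor, Zil'ber's field theorem \cite[9.1]{BN} would embed an infinite quotient of $R$ in the multiplicative group of a field of characteristic $p$. By \cite{wagner} this quotient would have divisible torsion. Hence $R$ centralises every factor and is a $p$-group, a contradiction.

So $A$ is central. For $1\neq a\in A$ and any $x\in H$, one of $x$ and $xa$ is $p$-singular. \qed

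The first part of the next lemma is the usual uniqueness argument; compare \cite[\S3]{BCJ}.

\begin{lemma}\label{minsimple}
Let $A$ be a minimal simple group with $p$-torsion and without divisible torsion.
\begin{itemize}
\item[(i)] The maximal $p$-unipotent subgroups of $A$ are conjugate, and distinct ones intersect trivially.
\item[(ii)] A definable nilpotent $p$-group $P$ acting definably on $A$ normalises one of them.
\end{itemize}
\end{lemma}

\proof (i) Choose distinct maximal $p$-unipotent subgroups $U,U'$ with $X=(U\cap U')\zs$ of maximal rank. If $X\neq1$, then $N_A(X)\zs$ is solvable. By the normaliser condition, a maximal $p$-unipotent subgroup containing $U_p(N_A(X)\zs)$ meets both $U$ and $U'$ in larger rank, and so equals both. Hence all such intersections are finite. If $1\neq x\in U\cap U'$ for some distinct $U,U'$, the same argument applies to $C_A(x)\zs$, which contains $Z(U)\zs$ and $Z(U')\zs$. So the intersections are trivial.

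By Lemma \ref{normal}, the elements $x$ with $1\neq x_p\in U$ are generic in $N_A(U)\zs$. These sets are disjoint for distinct $U$. So each conjugacy class of subgroups $U$ yields a generic subset of $A$, and there is only one class.

(ii) We may assume that $P$ is nontrivial and faithful. Let $z\in Z(P)$ have order $p$, and put $C=C_A(z)\zs$, a solvable $P$-invariant group. If $C$ has $p$-torsion, then $P$ normalises the unique maximal $p$-unipotent subgroup containing $U_p(C)\neq1$.

Suppose that $C$ has no $p$-torsion. Then $z$ is not inner, by Fact \ref{ptors}(ii). We work in $A\rtimes\langle z\rangle$. All elements of $zC$ have $p$-part $z$. So the elements of $zA$ whose $p$-part is conjugate to $z$ form a set of rank $\rk A$.

On the other hand, let $U$ be a maximal $p$-unipotent subgroup. By (i), the set $Y_U$ of elements of $zA$ normalising $U$ is a coset of $N_A(U)$. Let $y\in Y_U$. Then $y_p\in zA$ acts nontrivially on $A$, so $C_A(y_p)\zs$ is solvable. Moreover $C_U(y_p)$ is infinite, as $U\langle y_p\rangle$ is nilpotent. Hence $U$ is the unique maximal $p$-unipotent subgroup containing $U_p(C_A(y_p)\zs)\neq1$. It follows that the sets $Y_U$ are pairwise disjoint, so that their union has rank $\rk A$, and also that $y_p$ is not conjugate to $z$. We have found two disjoint generic subsets of $zA$, which is absurd. \qed

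\begin{proposition}\label{sylow}
Let $H$ have no divisible torsion and no $p$-exceptional section.
\begin{itemize}
\item[(i)] If $H$ has $p$-torsion, its $p$-singular elements form a set of rank $\rk H$.
\item[(ii)] The Sylow $p$-subgroups of $H$ are conjugate.
\end{itemize}
\end{proposition}

\proof We use induction on $\rk H$, the finite case being clear. A minimal nontrivial connected normal subgroup $A$ of $H$ is either abelian, or has a finite centre $Z$ such that $A/Z$ is a direct product of simple groups permuted transitively by $H$.

(i) A coset of $H\zs$ of order $p$ consists of $p$-singular elements, so we may assume that $H$ is connected. Take $A$ as above. If $H/A$ has $p$-torsion, we are done by induction. Otherwise all $p$-elements lie in $A$. If $A$ is abelian, Lemma \ref{normal} applies.

If not, $A/Z$ is simple and has $p$-torsion by Fact \ref{ptors}(ii). Factoring out $Z$, we may assume that $A$ is minimal simple. Let $U$ be a maximal $p$-unipotent subgroup. By Lemma \ref{normal}, the elements $x$ with $1\neq x_p\in U$ are generic in $N_H(U)\zs$. By Lemma \ref{minsimple}(i), their conjugates form a set of rank $\rk H$.

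(ii) Let $P,P'$ be Sylow $p$-subgroups, and take $A$ as above. By induction applied to $H/A$, we may conjugate $P'$ and pass to a subgroup containing $A$, so as to assume that $H/A$ is a nilpotent $p$-group. If $A$ is abelian, Fact \ref{ptors}(iii) applies.

Suppose that the simple factors of $A/Z$ have $p$-torsion, so that they are minimal simple. From each $P$-orbit of factors pick one, choose in it a maximal $p$-unipotent subgroup normalised by its stabiliser in $P$ (Lemma \ref{minsimple}), and take the $P$-conjugates of this subgroup. We obtain a $P$-invariant product $U$ of maximal $p$-unipotent subgroups, one from each factor. The corresponding product for $P'$ is $A$-conjugate to $U$. So we may assume that $P,P'\leq N_H(U)$, and induction applies.

In the remaining case $A$ has no $p$-torsion, by Fact \ref{ptors}(ii). We claim that locally finite $p$-subgroups $P_1,P_2$ with $P_1A=P_2A$ are conjugate under $A$. For finite $E\leq P_1$, both $E$ and $E'=P_2\cap EA$ are Sylow $p$-subgroups of $EA$. By Fact \ref{ptors}(iii), the set $\{a\in A\mid E^a=E'\}$ is nonempty, and it is a coset of $C_A(E)$. These cosets decrease as $E$ grows. By the descending chain condition they have a common element, and the claim follows.

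If $PA<H$, then $PA<N_H(PA)$ since $H/A$ is nilpotent. By the claim there is $x\in N_H(P)\setminus PA$, and then $P<P\langle x_p\rangle$, a contradiction. So $PA=H$, likewise $P'A=H$, and the claim finishes the proof. \qed

\section{Generic elements and normalisers}

We need two more results. The first adapts the proof of Fact \ref{tori}(iii) in \cite{good,BCtor} to a coset.

\begin{lemma}\label{coset}
Let $G$ and $\Omega$ be as in Section 2, and let $N\leq G$. Suppose that $t\in N$ centralises an involution $w\in N\zs$ and has odd order modulo $N\zs$. Then the elements of $tN\zs$ which fix at least two points of $\Omega$ form a non-generic subset of $tN\zs$.
\end{lemma}

\proof Let $T$ be a maximal 2-torus of $C_{N\zs}(w)$ containing $w$. By the Frattini argument we may assume that $t$ normalises $T$. Replacing $t$ by a suitable power $t^{2^k}\in tN\zs$, we may assume that it induces an automorphism of odd order $l$ on $T$. The image $T_1$ of the endomorphism $s\mapsto ss^t\cdots s^{t^{l-1}}$ of $T$ is a 2-torus which contains $w$ and is centralised by $t$. Put $C=C_N(T_1)\zs$.

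Pass to a saturated extension, and take types and ranks over the original model. Let $g$ be generic in $tC$, and let $m=|d(g):d(g)\zs|$. For $s\in T_1$, the element $gs$ has the same type as $g$, so $|d(gs):d(gs)\zs|=m$. Also $d(gs)\zs=d(g)\zs$, because $g$ and $gs$ have a common positive power. Therefore $s^m=(gs)^mg^{-m}\in d(g)$. As $T_1$ is divisible, $T_1\leq d(g)$.

Let $n$ be generic in $N\zs$ over $g$, put $h=g^n\in tN\zs$, and let $c$ be the canonical parameter of $d(T_1)^n$. The group $d(h)$ contains $T_1^n$ and has finitely many elements of each finite order. So $c$ is algebraic over $h$. Since $N_N(d(T_1))\zs=C$, we get
\[\rk(h)=\rk(c)+\rk(h/c)\geq(\rk N-\rk C)+\rk(h/n)=\rk N.\]
Thus $h$ is generic in $tN\zs$. As $d(h)$ contains an involution, $h$ fixes at most one point. \qed

The second result is in the spirit of Fr\'econ's use of pseudo-tori in \cite{frecon}.

\begin{lemma}\label{growth}
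Let $G$ be of odd type and satisfy (1) and (2) of Theorem \ref{main}. Let $C\leq L$ be connected subgroups, and suppose that $C$ contains no nontrivial pseudo-torus.
\begin{itemize}
\item[(i)] If $L$ is a $2^\bot$-group and $L=L'C$, then $L$ is nilpotent and $L=C$.
\item[(ii)] If $L$ contains an involution, then $N_L(C)\zs>C$.
\end{itemize}
\end{lemma}

\proof (i) By (1), $L$ is solvable. If it is not nilpotent, Zil'ber's field theorem embeds an infinite connected section of $L/L'$ in the multiplicative group of an interpretable field. This section is divisible, and it is a pseudo-torus by (2). As $C$ covers $L/L'$, Fact \ref{tori}(ii) gives a nontrivial pseudo-torus in $C$. So $L$ is nilpotent, and $L=L'C$ forces $L=C$.

(ii) By Fact \ref{tori}(iv), $C$ is a $2^\bot$-group, and by (i) it is nilpotent. Suppose that $N_L(C)\zs=C$. Then the set $\cal C$ of $L$-conjugates of $C$ is infinite. Among the intersections of members of $\cal C$ which lie in infinitely many members, choose a maximal one, $E$. A subgroup properly containing $E$ lies in only finitely many members of $\cal C$.

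The group $B=N_L(E)\zs$ acts on the infinite set $\Lambda$ of members of $\cal C$ containing $E$. For $X\in\Lambda$, the connected component of the stabiliser is $B_X=N_X(E)\zs$. As $E<X$ and $X$ is connected and nilpotent, $B_X\not\leq E$. So for each orbit $O\subseteq\Lambda$, the set
\[\{(X,x)\mid X\in O,\ x\in B_X\setminus E\}\]
has rank $\rk B$. Each $x\notin E$ lies in finitely many, and hence boundedly many, members of $\Lambda$. Thus the projection of this set to $B$ is generic. Since $B$ is connected, it also follows that there are only finitely many orbits.

In particular, for each $X\in\Lambda$ the conjugates of the $2^\bot$-group $B_X$ cover a generic subset of $B$. So $B=B'B_X$, and $B$ is a $2^\bot$-group by Fact \ref{tori}(iii) and (iv). By (i), $B=B_X$. Every orbit is therefore a single point, and $\Lambda$ is finite, a contradiction. \qed

\section{Proof of the theorems}

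We begin with Theorem \ref{index}. Let $(G,M)$ be a counterexample of minimal rank, so that $p$ divides $|W|$ and $\overline M$ has no $p$-exceptional section. By Lemma \ref{descent} we may assume that $(G,M)$ is reduced. Then the groups $D_{uv}$ have no divisible torsion. For a locally finite $p$-subgroup $P$ put
\[\Phi(P)=\{u\in\Omega\mid P\leq M_u,\ P\not\leq M_u\zs\}.\]

\step{a}{There is a locally finite $p$-subgroup $P$ which is maximal subject to $\Phi(P)$ being infinite. It is definable and nilpotent.}

\proof Consider the pairs $(x,u)$ such that $x\in M_u$ has order $p$ modulo $M_u\zs$. They form a set of rank $\rk G$. By Fact \ref{tori}(iii), a generic element of $G$ fixes exactly one point $u$ and lies in $M_u\zs$, so it occurs in no such pair. Hence some $x$ occurs in infinitely many pairs. It lies in a two-point stabiliser, and $\Phi(\langle x_p\rangle)$ is infinite.

Along an increasing chain of subgroups, the set of fixed points is eventually constant, by the chain condition on intersections of point stabilisers. From then on $\Phi$ can only grow. So Zorn's lemma provides $P$. By Fact \ref{ptors}(i), $d(P)$ is a nilpotent $p$-group. Since $\Phi(d(P))=\Phi(P)$, we have $P=d(P)$. \qed

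For $u\in\Phi(P)$, the restriction of $\tau_u$ to $P$ factors through the finite group $P/P\zs$. Sorting the points according to this restriction divides $\Phi(P)$ into finitely many definable sets, which are permuted by $N_G(P)$. Let $F$ be an infinite one, and let $N$ be its setwise stabiliser in $N_G(P)$. For distinct $u,v\in F$ we have $N\cap D_{uv}=N_{D_{uv}}(P)$, and we denote this group by $N_{uv}$.

Let $\Sigma$ be the set of elements of $N$ which fix at least two, but only finitely many, points of $F$. This set is definable, and the number of fixed points in question is bounded.

\step{b}{For all distinct $u,v\in F$ we have $\rk(\Sigma\cap N_{uv})=\rk N_{uv}$.}

\proof Write $D=D_{uv}$. On $P$ the functions $\tau_u$ and $\tau_v$ agree and are not identically trivial. By Proposition \ref{reduced}(ii), $D$ acts faithfully on $I_u\cup I_v$, and so embeds in $\overline M\times\overline M$. Each simple section of $D$ is therefore a section of $\overline M$, and Proposition \ref{sylow} applies to all sections of $D$.

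Let $w$ be an involution interchanging $u$ and $v$. By Lemma \ref{basic}(iii), $w$ inverts some $k\in D$ of order $p$ modulo $M_u\zs$. Replacing $k$ by $k_p$, we may assume that $k$ is a $p$-element. By $(*)$,
\[\tau_v(k)=\tau_u(k)^{-1}\neq\tau_u(k).\]
So no $D$-conjugate of $k$ lies in $P$. By Proposition \ref{sylow}(ii), $P$ is not a Sylow $p$-subgroup of $D$. As these are nilpotent, $N_{uv}/P$ has $p$-torsion.

By Proposition \ref{sylow}(i), the elements $x\in N_{uv}$ with $x_p\notin P$ form a set of rank $\rk N_{uv}$. The points of $F$ fixed by such an $x$ belong to $\Phi(P\langle x_p\rangle)$, which is finite by the maximality of $P$. So $x\in\Sigma$. \qed

For an $N\zs$-orbit $O$ of ordered pairs of distinct points of $F$, let $\Sigma_O$ be the set of elements of $\Sigma$ which fix some pair in $O$.

\step{c}{We have $\rk\Sigma_O=\rk N$ for every $O$, and some $O$ is invariant under $(u,v)\mapsto(v,u)$.}

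\proof By $(b)$, the triples $(x,u,v)$ with $(u,v)\in O$ and $x\in\Sigma\cap N_{uv}$ form a set of rank $\rk O+\rk N_{uv}=\rk N$. It projects onto $\Sigma_O$ with finite fibres. This proves the first claim.

If there were infinitely many orbits, then infinitely many of the sets $\Sigma_O$ would be generic in the same coset of $N\zs$. Elements of $\Sigma$ would then fix arbitrarily many points of $F$. So there are finitely many orbits on pairs, and $N\zs$ has an infinite orbit $F_0$ on $F$. As $F_0\times F_0$ has Morley degree 1, it contains exactly one generic orbit, and this orbit is symmetric. \qed

Fix a symmetric orbit $O$. Choose $t\in\Sigma_O$ such that $\Sigma_O\cap tN\zs$ is generic in $tN\zs$, and let $(u,v)\in O$ be fixed by $t$. Put $D_0=N\zs\cap D_{uv}$. The elements of $N\zs$ which interchange $u$ and $v$ form a coset of the $2^\bot$-group $D_0$, and this coset contains an involution $w$. It also contains $w^t$, so $w$ and $w^t$ are conjugate under $D_0$.

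After multiplying $t$ by an element of $D_0$, we may assume that $t$ centralises $w$. Since $t\in D_{uv}$, its order modulo $N\zs$ is odd. By Lemma \ref{coset}, $\Sigma\cap tN\zs$ is not generic in $tN\zs$. This contradiction proves Theorem \ref{index}. \qed

We turn to Theorem \ref{main}. By Lemma \ref{basic}(ii) it suffices to prove that $pr(G)=1$. Let $(G,M)$ be a counterexample of minimal rank. Conditions (1) and (2) pass to sections, so we may assume that $(G,M)$ is reduced.

By (1) and Theorem \ref{index}, $M$ is connected. Hence $I_u$ has Morley degree 1, and $D_{uv}\zs$ is transitive on $I_u$ for all $u\neq v$. In particular $D_{uv}\zs\neq1$, because $|I_u|\geq3$.

Choose $C=D_{uu'}\zs$ of maximal rank, and put $N=N_G(C)$. This is a proper subgroup, as $G$ is faithful. By Proposition \ref{reduced}(i) and Lemma \ref{growth}(ii), $N\zs>C$. So $N\zs$ does not fix both $u$ and $u'$, and we may assume that $F=uN\zs$ is infinite. The group $C$ fixes $F$ pointwise. By the choice of $C$, we have $D_{uv}\zs=C$ for all $v\in F\setminus\{u\}$. Write $N_u=N\cap M_u$.

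\step{d}{$N_u$ is a $2^\bot$-group, and each $v\in F\setminus\{u\}$ has the form $uw$ with $w\in I(N\zs)$.}

\proof Suppose that $i\in I(N_u)$. Then $I_u=i^C$ lies in a single coset of $N\zs$ in $N$. As $I_u$ contains the three involutions of a four-group, this coset is $N\zs$ itself. But then $(G,M)$ is not reduced.

Now let $w$ be an involution interchanging $u$ and $v$. It normalises $D_{uv}\zs=C$, and so lies in $N_uN\zs$. Since $N_uN\zs/N\zs$ has odd order, $w\in N\zs$. \qed

\step{e}{$N_u\zs=C$.}

\proof Suppose that $R$ is a nontrivial pseudo-torus in $N_u\zs$. By Proposition \ref{reduced}(i) its only fixed point is $u$, so $C_N(R)\leq N_u$. However $N\zs$ contains involutions, and hence so does a maximal pseudo-torus of $N\zs$ containing $R$. This contradicts $(d)$.

We can therefore apply Lemma \ref{growth}(ii) to $N_u\zs\leq N\zs$. It shows that the normaliser of $N_u\zs$ in $N\zs$ does not fix $u$. Thus $N_u\zs$ fixes some $v\in F\setminus\{u\}$, and $C\leq N_u\zs\leq D_{uv}\zs=C$. \qed

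By $(e)$, $\rk(N\zs/C)=\rk F$. By $(d)$, the involutions of $N\zs/C$ form a set of rank at least $\rk F$. So a generic element $g$ of $N\zs$ satisfies $g^2\in C$, and $d(g)\zs\leq C$. But $d(g)$ contains a nontrivial 2-torus by Fact \ref{tori}, while $C$ is a $2^\bot$-group. This proves Theorem \ref{main}. \qed

\section{Corollaries}

As in \cite{alt}, a group is {\it tame}\/ if it interprets no bad field and no proper section is a bad group. Here a {\it bad group}\/ is a connected non-solvable group whose proper connected subgroups are nilpotent.

\begin{corollary}
Conjecture \ref{conj} holds for all tame groups. It also holds for groups which have no simple section of degenerate type and interpret no bad field of characteristic $0$.
\end{corollary}

\proof Let $K$ be an infinite interpretable field which is not bad or has positive characteristic. Then every infinite section of $K^\times$ has divisible torsion; in the second case this is \cite{wagner}. So (2) holds.

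Let $G$ be tame of odd type. A minimal non-nilpotent connected $2^\bot$-section would be either a bad group or solvable. In the solvable case it would interpret a field of characteristic not 2 with an infinite multiplicative $2^\bot$-subgroup, that is, a bad field. So (1) holds as well, and Theorem \ref{main} applies. \qed

\begin{corollary}
Let $G$ be a simple $L^*$-group of odd type with a strongly embedded subgroup $M$. Suppose that there is at most one prime $q$ for which a simple section of $M$ of degenerate type has a nontrivial $q$-unipotent subgroup. Then either $pr(G)=1$, or $q$ exists and is the Mersenne prime $2^{pr(G)}-1$.
\end{corollary}

\proof Let $n=pr(G)\geq2$. By Corollary \ref{lstar}, $2^n-1=q^a$ for some $a$. Reduction modulo 4 shows that $a$ is odd. Then $(q^a+1)/(q+1)$ is an odd divisor of $2^n$, so $a=1$. \qed

The {\it 2-generated core}\/ of $G$ is the definable hull of the normalisers of the elementary abelian subgroups of rank at least 2 of a Sylow 2-subgroup.

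\begin{corollary}
Let $G$ be a simple $L^*$-group of odd type which contains an elementary abelian subgroup of order $8$. Suppose that, for some prime $p$ dividing $2^{pr(G)}-1$, there is no $p$-exceptional section in $G$. Then $G=\langle C_G(i)\zs\mid i\in I(V)\rangle$ for every four-group $V\leq G$, and $G$ has no proper 2-generated core.
\end{corollary}

\proof Let $\Gamma_V=\langle C_G(i)\zs\mid i\in I(V)\rangle$. By \cite{BCgen}, $\Gamma_V$ lies in a 2-generated core, and $N_G(\Gamma_V)$ is strongly embedded if $\Gamma_V<G$. The latter is excluded by Corollary \ref{lstar}. \qed

\begin{remark}\label{left}\rm
Let $(G,M)$ be a counterexample to Conjecture \ref{conj}. Then (1) or (2) fails in $G$. Moreover, by Theorem \ref{index} and Proposition \ref{order}, either $\overline M$ has a simple section of odd type, or it has a $p$-exceptional section for every prime $p$ dividing $2^{pr(G)}-1$. The absence of $p$-exceptional sections was used only through Proposition \ref{sylow}. So Conjecture \ref{conj} would follow for all simple $L^*$-groups if the two conclusions of that proposition were known for all $2^\bot$-groups without divisible torsion.
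\end{remark}

\end{document}
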